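\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\P{{\mathcal P}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\gr{{\rm gr}_\nu}
\begin{document}
\title{Valuations, Frobenius, and toric uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Summary}}
\medskip\noindent
Let $R$ be an excellent equicharacteristic local domain with algebraically
closed residue field and fraction field $K$, and let $\nu$ be a valuation
centered at its maximal ideal. In \cite{T1} Teissier specializes $R$ to the
graded ring $\gr R$, which is toric when $\nu$ is rational, and sketches a
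deduction of local uniformization by one toric modification. \emph{I do not
prove that statement for all valuations.} I give a short proof for Abhyankar
valuations, the case established in \cite{T2}. In characteristic $p$ it has
three steps:

\noindent 1) Lift a basis of the value group and a $p$-basis of the residue
field. This gives a basis of $K$ over $K^p$ in which values are read term by
term.

\noindent 2) Observe that taking $p$-th roots of coefficients in this basis
contracts values, and so carries a finite set of valuation ideals into itself.

\noindent 3) Divide these ideals by monomials. The resulting local ring is
generated by its $p$-th powers, the lifted $p$-basis and some monomials, and
Nakayama's lemma shows that it is regular.

\noindent The specialization and the toric structure of $\gr R$ are also proved,
without the Abhyankar hypothesis.

\section{Introduction}

To uniformize a valuation $\nu$ of a local domain $R$ is to find a regular local
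ring which is essentially of finite type over $R$ and dominated by the valuation
ring $R_\nu$. Teissier's paper \cite{T1} aims to do this, for every valuation
and in every characteristic, by adjoining to $R$ Laurent monomials in well
chosen elements. It proves that $R$ is a deformation of a toric ring. It then
argues that a toric map uniformizes $\nu$ when $R$ is complete and the toric ring
is finitely generated. The general case is presented as a program, resting on
statements which are marked as unproved.

Uniformization is known in characteristic zero (\cite{Z}, \cite{H}) and in
dimension at most three \cite{CP}. I know of no established proof in general.
The preprint \cite{Ti} announces resolution over perfect fields; I have not
checked it and do not use it. The main result here is the following. The terms
are defined in sections \ref{prelim} and \ref{toric}.

\begin{theorem}\label{main}
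Let $R$ be an excellent equicharacteristic local domain with residue field $k$.
In characteristic $p>0$ assume that $[k:k^p]<\infty$, as is the case when $k$ is
algebraically closed. Let $\nu$ be an Abhyankar valuation, of any height,
centered at the maximal ideal of $R$.

\noindent a) There is a regular local ring $B$, essentially of finite type over
$R$ and dominated by $R_\nu$, with the same residue field as $R_\nu$ and with a
regular system of parameters whose values form a basis of the value group.

\noindent b) Every generating sequence of $(R,\nu)$ admits a toric
uniformization.
\end{theorem}

The closest earlier work is \cite{T2}, which treats $k$ algebraically closed. It
passes to the completion, presents it as an overweight deformation by a valuative
Cohen theorem, and uses key polynomials to show that the semigroup becomes
finitely generated after a modification. For function fields, uniformization of
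Abhyankar valuations is due to Knaf and Kuhlmann \cite{KK}, who rely on
Kuhlmann's generalized stability theorem. Other proofs were given by Temkin
\cite{Tm} and, over arbitrary ground fields, by Cutkosky \cite{Cu}.

In characteristic $p$ the proof of a) given here needs no completion, no key
polynomial, no ramification theory and no equations for $R$. It consists of Lemma
\ref{perron}, Proposition \ref{orbit} and one computation in subsection
\ref{charp}. Finite generation of the semigroup of $B$ comes out as a
consequence. Characteristic zero is treated separately, by Jung's classical
method.

Two ingredients of that computation come from elsewhere. The basis of $K$ over
$K^p$ appears in the work of Datta and Smith (\cite{DS}, \cite{Da}). Datta uses
uniformization to study the coefficients in this basis, and I go in the opposite
direction. The idea that repeated extraction of $p$-th roots is trapped in a
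finite set is that of Christol's theorem on algebraic power series
(\cite{Ch}; see \cite{Br}). I have not seen the two combined to prove
uniformization.

Section \ref{graded} gives short proofs of the specialization and structure
theorems of \cite{T1}, and subsection \ref{complete} does the same for the
finitely generated case. Theorem \ref{main} does not depend on them. No result of
\cite{T1} or \cite{T2} is used in this text.

\section{Valuative preliminaries}\label{prelim}

This section fixes the notation, states the results which I quote, and proves two
standard lemmas on monomials.

\subsection{Notation and classical results}
Except in section \ref{graded}, $(R,m,k)$ is a noetherian local domain with
fraction field $K$, and $\nu$ is a non trivial valuation of $K$ whose ring
$R_\nu$ dominates $R$. Denote by $k_\nu$ its residue field, by $\Phi$ its value
group and by $r$ the rational rank of $\Phi$. Set
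$\Gamma=\nu(R\setminus\{0\})$ and
$$\P_\phi=\{f\in R\mid\nu(f)\geq\phi\},\quad
\P_\phi^+=\{f\in R\mid\nu(f)>\phi\},\quad
\gr R=\bigoplus_\phi\P_\phi/\P_\phi^+.$$
The semigroup $\Gamma$ generates $\Phi$, and it is well ordered because $R$ is
noetherian. The valuation is \emph{rational} if $k_\nu=k$, and \emph{Abhyankar}
if $r+{\rm tr.deg}_kk_\nu=\dim R$.

If $S\subset R_\nu$ and $R[S]$ is a finitely generated $R$-algebra, let
$R\langle S\rangle$ be its localization at the center of $\nu$. I call these
rings the \emph{models} of $R$. An element of a model is a unit exactly when its
value is zero.

Besides elementary commutative algebra I use the following.

\smallskip\noindent
(A) (\cite{A}, Theorem 1.) One has $r+{\rm tr.deg}_kk_\nu\leq\dim R$. In case of
equality, $\Phi\simeq\Z^r$ and $k_\nu$ is a finitely generated extension of $k$.

\noindent
(D) (\cite{M}, Theorem 15.5.) A model $R'$ with residue field $k'$ satisfies
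$\dim R'+{\rm tr.deg}_kk'\leq\dim R$.

\noindent
(K) (\cite{Ku}, \S 2.) An excellent local domain $R$ of characteristic $p$ with
$[k:k^p]<\infty$ is a finite $R^p$-module, and
$[K:K^p]=p^{\dim R}[k:k^p]$.

\noindent
(E) (\cite{EGA}, 7.8.3.) Algebras essentially of finite type over an excellent
ring are excellent. An excellent domain has finite integral closure in every
finite extension of its fraction field. A normal excellent local ring has a
normal completion.

\noindent
(C) (Chevalley; \cite{ZS}, Chap.\ VIII, Theorem 13.) If $R$ is complete and $Q$
is the intersection of a decreasing sequence of ideals, then each $Q+m^n$
contains a term of the sequence.

\noindent
(L) (Abhyankar's lemma; \cite{SGA}, XIII, 5.2.) Let $k$ be of characteristic zero
and $t=x_1\cdots x_r$. For a finite \'etale algebra over
$k[[x_1,\dots,x_r]][1/t]$ there is an $n$ such that its pull-back to
$k[[x_1^{1/n},\dots,x_r^{1/n}]][1/t]$ extends to a finite \'etale algebra over
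$k[[x_1^{1/n},\dots,x_r^{1/n}]]$.

\subsection{Perron transforms and monomial models}
The first lemma goes back to Zariski \cite{Z} and Elliott \cite{El}.

\begin{lemma}\label{perron}
In a finitely generated totally ordered group, every finite set of non negative
elements lies in the monoid generated by a basis of positive elements.
\end{lemma}

\begin{proof}
Start with any basis $(e_i)$ of positive elements, and let
$\gamma=\sum a_ie_i\geq0$ have a negative coefficient. Choose $i,j$ with $a_i>0$
maximal and $a_j<0$ minimal. Subtract the smaller of $e_i,e_j$ from the larger.
The new basis is positive, and its monoid contains the old one. In the expression
of $\gamma$, one of $a_i,a_j$ is replaced by $a_i+a_j$, which lies strictly
between them. So either $\max a_l-\min a_l$ decreases, or it is unchanged and
fewer coefficients are extremal. The process therefore ends, with all
$a_l\geq0$. Treat the given elements one after the other.
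\end{proof}

Suppose that $\Phi\simeq\Z^r$. A \emph{frame} is a sequence $x=(x_1,\dots,x_r)$
in $K^*$ whose values are positive and form a basis of $\Phi$. For
$\gamma\in\Phi$, write $x^\gamma$ for the Laurent monomial in $x$ of value
$\gamma$. A \emph{transform} of $x$ is a frame $x'$ of Laurent monomials in $x$
such that each $x_i$ is a monomial in $x'$. By the lemma, finitely many
$x^\gamma$ with $\gamma\geq0$ always become monomials in some transform.

\begin{definition}
A model $B$ is \emph{monomial} if its residue field is $k_\nu$ and its maximal
ideal is generated by a frame $x$.
\end{definition}

Since $\dim B\geq r$ by (A), such a model is regular, with $x$ as a regular
system of parameters. Thus Theorem \ref{main} a) asserts that a monomial model
exists. If $x'$ is a transform of $x$, then $B[x']/(x')$ is a quotient of
$B/(x)$, so $B\langle x'\rangle$ is again monomial.

\begin{lemma}\label{expand}
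Let $A$ be a noetherian local ring with maximal ideal
$\mathfrak n=(x_1,\dots,x_r)$. Every non zero $f\in A$ is a finite sum
$\sum c_\beta x^\beta$, with distinct $\beta\in\N^r$ and units $c_\beta$.
\end{lemma}

\begin{proof}
Choose inductively coefficients $c_\beta$, each a unit or zero, with
$f\equiv\sum_{|\beta|<n}c_\beta x^\beta$ modulo $\mathfrak n^n$ for all $n$. The
set $E$ of componentwise minimal $\beta$ with $c_\beta\neq0$ is finite. Let
$I=(x^\beta)_{\beta\in E}$. The difference $f-\sum_Ec_\beta x^\beta$ lies in
$\bigcap_n(\mathfrak nI+\mathfrak n^n)=\mathfrak nI$, and can be absorbed in the
coefficients.
\end{proof}

\begin{remark}\label{monomialize}
In a monomial model $B$ the terms of this sum have distinct values, so the
semigroup of $B$ is $\N^r$. Let $\beta_0$ be the exponent of least value. If the
$x^{\beta-\beta_0}$ are monomials in a transform $x'$, then $f$ is a unit times a
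monomial in $B\langle x'\rangle$. This can be arranged for finitely many $f$ at
once. It follows that $R_\nu$ is the union of the rings $B\langle x'\rangle$.
\end{remark}

\section{The specialization and the toric structure of the graded algebra}
\label{graded}

In this section $R$ is any domain, with fraction field $K$, contained in $R_\nu$.
The statements are those of \cite{T1}, \S\S 2--4, where the dimension formula is
credited to Piltant. Set
$\mathcal A=\bigoplus_{\phi\in\Phi}\P_\phi v^{-\phi}\subset R[v^\Phi]$.

\begin{theorem}\label{special}
a) Let $k_0\subset R$ be a field, and $\Lambda=k_0[v^\phi,\ \phi\geq0]$. Then
$\mathcal A$ is faithfully flat over $\Lambda$. Its quotient by the $v^\phi$,
$\phi>0$, is $\gr R$, and inverting these elements gives $R[v^\Phi]$.

\noindent b) If $R$ is local, $\nu$ is rational and $r<\infty$, then $\gr R$ is
the quotient of a polynomial ring over $k$ in countably many variables by
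binomials $U^a-\lambda U^b$, $\lambda\in k^*$. Its Krull dimension is $r$.

\noindent c) If $r<\infty$, then $\gr R_\nu$ is an increasing union of polynomial
rings in $r$ variables over $k_\nu$, each variable being a constant times a
monomial in the next ones.
\end{theorem}

\begin{proof}
a) Let $E\ni1$ be a finite dimensional $k_0$-subspace of $R$. Choose a basis
$e_0=1,e_1,\dots,e_n$ of $E$ such that each $E\cap\P_\phi$ is spanned by part of
it. Then $\bigoplus(E\cap\P_\phi)v^{-\phi}$ is free over $\Lambda$, with basis
the $e_iv^{-\nu(e_i)}$. Letting $E$ grow shows that $\mathcal A$ and
$\mathcal A/\Lambda$ are both flat, which gives faithful flatness. The $v^\phi$,
$\phi>0$, generate the ideal $\bigoplus\P_\phi^+v^{-\phi}$, and the last
assertion is clear.

b) The group $\Phi$ is countable. Two elements of equal value have a quotient
which is a unit of $R_\nu$, so each non zero homogeneous component of $\gr R$ has
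dimension one over $k$. Choose countably many non zero homogeneous generators.
Monomials of equal degree in them are proportional, and these binomial relations
generate all relations, since they already leave dimension at most one in each
degree. Inverting the non zero homogeneous elements gives a ring integral over
Laurent polynomials in $r$ variables. So $\gr R$ has dimension at least $r$ and
transcendence degree $r$, hence dimension $r$.

c) Enumerate the positive elements of $\Phi$. Lemma \ref{perron}, applied in
finitely generated subgroups of rank $r$, gives an increasing sequence of monoids
isomorphic to $\N^r$ which exhausts them. The homogeneous components of
$\gr R_\nu$ have dimension one over $k_\nu$, so those with degree in one of these
monoids form a polynomial ring.
\end{proof}

\section{A finiteness property of the semigroup}

Here I prove the finiteness needed in step 2). For $\theta\in\Phi_\Q=\Phi\otimes\Q$,
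let $\lceil\theta\rceil$ be the least element of $\Gamma$ which is $\geq\theta$.
In height one the proposition below is nearly obvious: division by $p$ keeps the
values in a bounded interval, which contains finitely many elements of $\Gamma$.
The proof repeats this argument for each convex subgroup.

\begin{proposition}\label{orbit}
Let $p\geq2$ be an integer and $E$ a finite subset of $\Phi_\Q$. Every finite
subset $\Delta_0$ of $\Gamma$ is contained in a finite subset of $\Gamma$ which
is stable under the maps $\gamma\mapsto\lceil\gamma/p+\epsilon\rceil$,
$\epsilon\in E$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the smallest stable set containing $\Delta_0$. There are finitely
many convex subgroups of $\Phi_\Q$. So it suffices to take two consecutive ones
$\Psi'\subset\Psi$, assume that $\Delta$ is finite modulo $\Psi$, and prove that
it is finite modulo $\Psi'$. Let $\mu(\delta)$ be the least element of
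$\Gamma\cap(\delta+\Psi)$; the set $\mu(\Delta)$ is finite. Let $\pi$ be the
least element of $\Gamma\setminus\Psi'$.

\emph{There is an $n$ such that $\delta\leq\mu(\delta)+n\pi$ for all
$\delta\in\Delta$.} If $\pi\notin\Psi$, take $n=1$. Otherwise choose a
$\Q$-linear map $\ell\colon\Phi_\Q\to\mathbf R$ which induces an ordered
embedding of the archimedean group $\Psi/\Psi'$; then $\ell(\pi)>0$. Choose
$L\geq0$ bounding $\ell$ from above on $\Delta_0$, on $\mu(\Delta)$ and on
$2(E+\pi)$. Let $\gamma\in\Delta$ satisfy $\ell(\gamma)\leq L$, and set
$\theta=\gamma/p+\epsilon$, $\delta=\lceil\theta\rceil$. If
$\delta=\mu(\delta)$, then $\ell(\delta)\leq L$. If not, then
$\mu(\delta)<\theta\leq\delta$, so $\theta\in\delta+\Psi$, and some element of
$\mu(\delta)+\N\pi\subset\Gamma$ lies in $[\theta,\theta+\pi)$. Hence
$\delta<\theta+\pi$ and
$$\ell(\delta)\leq\ell(\gamma)/p+\ell(\epsilon+\pi)\leq L/2+L/2=L.$$
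Thus $\ell\leq L$ on $\Delta$. Any $n$ with $\ell(\mu)+n\ell(\pi)>L$ for all
$\mu\in\mu(\Delta)$ has the required property.

\emph{Each set $\Gamma\cap[\mu,\mu+n\pi]$ is finite modulo $\Psi'$} (compare
\cite{ZS}, Appendix 3). Let $\nu'$ be the valuation obtained by reducing $\nu$
modulo $\Psi'$. Let $\mathfrak p$ be its center in $R$, and $\P'_\gamma$ its
valuation ideals in $R_{\mathfrak p}$. Elements of $\mathfrak p$ have value
$\geq\pi$, so $\mathfrak p^n$ annihilates $\P'_\mu/\P'_{\mu+n\pi}$, which
therefore has finite length. Elements $\gamma$ of our set which are distinct
modulo $\Psi'$ give distinct terms $\P'_\gamma$ of a chain between these two
ideals.
\end{proof}

\section{Toric modifications}\label{toric}

This section reduces part b) of Theorem \ref{main} to part a), and then treats
complete rings with a finitely generated graded algebra.

\subsection{From a monomial model to a toric chart}
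A family $(\xi_i)_{i\in I}$ of non zero elements of $m$ is a \emph{generating
sequence} if every $\P_\phi$ is generated by monomials in the $\xi_i$. For a
finite $F\subset I$, view $\Z^F$ as the group of formal Laurent monomials in the
$\xi_i$, $i\in F$.

Suppose that $\nu\colon\Z^F\to\Phi$ is onto. Take a basis of positive elements of
$\Phi$ whose monoid $M$ contains the $\nu(\xi_i)$, $i\in F$. Lift it to
$z=(z_1,\dots,z_r)$ in $\Z^F$, and let $u=(u_l)$ be a basis of the kernel of
$\nu$. A Laurent monomial with value in $M$ is a monomial in $z$ times a Laurent
monomial in $u$, so it lies in $R\langle z,u\rangle$. After dividing each $z_j$
by a high power of $\prod u_l$, the $\xi_i$ with $i\in F$ are monomials in
$(z,u)$ with non negative exponents. So $(z,u)$ are the coordinates of a chart of
a toric modification of the affine space with coordinates $(\xi_i)_{i\in F}$. I
call it a chart attached to $M$.

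\begin{definition}
The chart is a \emph{toric uniformization} if $R\langle z,u\rangle$ is a monomial
model with frame $z$.
\end{definition}

Since the $u_l$ are units, this says in particular that the strict transform of
${\rm Spec}\,R$ is regular and transversal to the toric boundary at the center
of $\nu$.

\begin{proposition}\label{chart}
If $R$ has a monomial model, every generating sequence admits a toric
uniformization. The set $F$ may be chosen to contain any given finite subset
of $I$.
\end{proposition}

\begin{proof}
Let $B=R\langle S\rangle$ be monomial, where the finite set $S\subset K^*$
contains the frame $x$. A non zero $f\in R$ is an $R$-linear combination of
monomials $\xi^{a_j}$ of value $\geq\nu(f)$, and one of them, $\xi^{a_0}$, has
value $\nu(f)$. So $f/\xi^{a_0}$ is a unit of $R\langle(\xi^{a_j-a_0})_j\rangle$.
Apply this to numerators and denominators of the elements of $S$. We get a finite
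set $T$ of Laurent monomials of non negative value such that each element of $S$
is an element of $T$ times a unit of $R\langle T\rangle$. Let $F$ contain the
indices occurring in $T$. As $x\subset S$, the map $\Z^F\to\Phi$ is onto.

By Remark \ref{monomialize} there is a transform $x'$ of $x$ such that each
$\xi_i$, $i\in F$, is a unit times a monomial in $B'=B\langle x'\rangle$, and
such that the monoid $M$ generated by the $\nu(x'_j)$ contains $\nu(T)$. Let
$(z,u)$ be a chart attached to $M$, and $R'=R\langle z,u\rangle$. In $B'$ the
$u_l$ are units and $z_j$ is a unit times $x'_j$, so $R'\subset B'$. Conversely
$R'$ contains $T$, hence $B$. Each $x_i$, and therefore each $x'_j$, is a unit of
$R'$ times an element of $\Z^F$. Comparing values shows that $x'_j$ is a unit of
$R'$ times $z_j$. Thus $R'=B'$, and $z$ generates its maximal ideal.
\end{proof}

\subsection{Complete rings}\label{complete}
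The next result is the finitely generated case of \cite{T1}, \S 7, and of
\cite{T2}. The use of Chevalley's theorem and of equations with a binomial
initial form is Teissier's. The proof dispenses with power series in the $\xi_i$
and with the resolution of the binomial variety, and it does not depend on the
characteristic.

\begin{proposition}\label{cohen}
Assume that $R$ is complete and $\nu$ is rational. Let $(\xi_i)_{i\in I}$ be non
zero elements of $m$ whose initial forms generate the $k$-algebra $\gr R$. Then
they form a generating sequence. If $I$ is finite, they admit a toric
uniformization.
\end{proposition}

\begin{proof}
Fix $\phi\in\Gamma$, and let $J\subset\P_\phi$ be generated by the monomials of
value $\geq\phi$. By hypothesis $\P_\psi\subset J+\P_\psi^+$ for $\psi\geq\phi$.
Let $Q$ be the intersection of the countable chain of those $\P_\psi$,
$\psi\geq\phi$, for which $\P_\phi\subset J+\P_\psi$. By (C),
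$\P_\phi\subset\bigcap_n(J+Q+m^n)=J+Q$. If $Q\neq0$, then $Q=\P_\psi$, where
$\psi$ is the least value on $Q$. But then $\P_\phi\subset J+\P_\psi^+$, and the
strictly smaller valuation ideal $\P_\psi^+$ belongs to the chain. This is
absurd, so $\P_\phi=J$.

Now let $I=F$ be finite; $\Z^F\to\Phi$ is onto. Write a basis of its kernel as
quotients of monomials $u_l=\xi^{a_l}/\xi^{b_l}$, and choose $c_l\in R$ with
$\nu(u_l-c_l)>0$. The element $\xi^{a_l}-c_l\xi^{b_l}$ lies in
$\P^+_{\nu(\xi^{b_l})}$. So $u_l-c_l$ is an $R$-linear combination of finitely
many Laurent monomials of positive value. By Lemma \ref{perron} we may take a
chart attached to a monoid containing these values and the $\nu(\xi_i)$. The
ideal $(z)$ of $R[z,u^{\pm1}]$ then contains $m=(\xi_i)_{i\in I}$ and all the
$u_l-c_l$. Hence it is maximal, with residue field $k$.
\end{proof}

\section{Local uniformization}

It remains to prove Theorem \ref{main} a). By (A) we have $\Phi\simeq\Z^r$, and
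$k_\nu$ is finitely generated over $k$. Replace $R$ by the model obtained by
adjoining a frame $x$ and lifts of generators of $k_\nu$. The hypotheses are
preserved. By (A) and (D), $R$ and all its models now have residue field
$k=k_\nu$ and dimension $r$. We must find a model whose maximal ideal is
generated by a frame.

\subsection{Positive characteristic}\label{charp}
\emph{Step 1: the basis.} Let $y_1,\dots,y_s\in R$ lift a $p$-basis of $k$, and
let $\mathcal B$ be the set of the $p^{r+s}$ monomials $y^cx^a$ with all
exponents in $\{0,\dots,p-1\}$. For any $f_b\in K$,
\begin{equation}\label{orth}
\nu\Big(\sum_{b\in\mathcal B}f_b^p\,b\Big)=\min_b\big(p\nu(f_b)+\nu(b)\big).
\end{equation}
Indeed, the value of a term determines $a$ modulo $p$, so the terms of least
value have the same $a$, and their $f_b$ have the same value. Divide their sum by
one $f_b^px^a$ and reduce to $k$. The result is a non trivial $k^p$-linear
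combination of the residues of the $y^c$, and is not zero. This proves
\eqref{orth}. In particular $\mathcal B$ is free over $K^p$. By (K) it is a basis
of $K$ over $K^p$.

\smallskip
\emph{Step 2: a stable set of valuation ideals.} By (K), $R$ is a finite
$R^p$-module. Clearing the denominators of the coefficients of its generators
gives a non zero $g\in R$ with $g^pR\subset\sum_bR^p\,b$. Set $\kappa=\nu(g)$ and
$$\delta(\gamma,b)=\Big\lceil\kappa+\frac{\gamma-\nu(b)}{p}\Big\rceil.$$
By \eqref{orth}, every $f\in\P_\gamma$ can be written
\begin{equation}\label{root}
f=\sum_b(f_b/g)^p\,b\qquad\text{with }f_b\in\P_{\delta(\gamma,b)}.
\end{equation}
By Proposition \ref{orbit} there is a finite $\Delta\subset\Gamma$, containing $0$
and $\kappa$, such that $\delta(\gamma,b)\in\Delta$ for all $\gamma\in\Delta$ and
$b\in\mathcal B$.

\smallskip
\emph{Step 3: the regular ring.} The finitely many elements
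$$\eta(\gamma,b)=p\,\delta(\gamma,b)-p\kappa+\nu(b)-\gamma
\qquad(\gamma\in\Delta,\ b\in\mathcal B)$$
of $\Phi$ are non negative, by the definition of $\delta$. Choose a transform
$x'$ of $x$ in which all the $x^{\eta(\gamma,b)}$ are monomials, and set
$$B=R\big\langle x',\ (x^{-\gamma}\P_\gamma)_{\gamma\in\Delta}\big\rangle.$$
This is a model, because the $\P_\gamma$ are finitely generated. The element
$w=gx^{-\kappa}$ lies in $B$ and has value zero, so it is a unit. For
$\gamma\in\Delta$ and $f\in\P_\gamma$, equation \eqref{root} reads
$$fx^{-\gamma}=\sum_{b=y^cx^a}
\Big(\frac{f_b\,x^{-\delta(\gamma,b)}}{w}\Big)^p\,y^c\,x^{\eta(\gamma,b)},$$
and the quotients in parentheses belong to $B$. So the subring $B^p[x',y]$ of $B$
contains every $x^{-\gamma}\P_\gamma$, $\gamma\in\Delta$, including $\P_0=R$. It
also contains $1/h=h^{p-1}(1/h)^p$ whenever it contains a unit $h$ of $B$.
Therefore
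$$B=B^p[x',y].$$
Let $f$ belong to the maximal ideal $m_B$. We can write $f\equiv\sum_cf_c^py^c$
modulo $(x')B$, with $f_c\in B$ and $0\leq c_i<p$. The residues of the $y^c$ are
independent over $k^p$, so all $f_c$ lie in $m_B$. Hence
$m_B=(x')B+m_B^{\,2}$, and Nakayama's lemma gives $m_B=(x')B$. The model $B$ is
monomial.\qed

\subsection{Characteristic zero}
\emph{Step 1: the frame becomes a system of parameters.} For a transform $x'$ of
$x$, write $R[x']/(x')=R/I(x')$. The ideals $I(x')$ form a directed family by
Lemma \ref{perron}, so one of them, $I$, contains all the others. The quotient of
$R_\infty=R[x^\gamma,\ \gamma>0]$ by all the $x^\gamma$ is $R/I$. Let
$\mathfrak q\supset I$ be a prime of $R$, and choose a valuation of $K$ centered
at the corresponding prime of $R_\infty$. It dominates $R_{\mathfrak q}$, and it
is positive on every $x^\gamma$ with $\gamma>0$, so its rational rank is at least
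$r$. By (A), $\dim R_{\mathfrak q}\geq r$, that is, $\mathfrak q=m$. Thus $R/I$
is artinian.

Replace $x$ by a transform $x'$ with $I(x')=I$, and $R$ by the local ring of the
normalization of $R[x']$ at the center of $\nu$. Now $R$ is normal and $x$ is a
system of parameters. Choose a coefficient field $k\subset\hat R$. By (E),
$\hat R$ is a normal domain, and it is a finite extension of $A=k[[x]]$.

\smallskip
\emph{Step 2: the discriminant becomes a monomial.} There is a non zero $D\in A$
such that $\hat R[1/D]$ is \'etale over $A[1/D]$. Using Lemma \ref{expand} in $A$,
as in Remark \ref{monomialize}, choose a transform $x'$ such that $D$ is a unit
times a monomial in $A'=k[[x']]$. Let $S$ be the normalization of $R[x']$, let
$R'$ be its local ring at the center of $\nu$, and set $t=x'_1\cdots x'_r$.

The map $R\otimes_{\Q[x]}\Q[x']\to S$ is finite. It is an isomorphism after
inverting $t$, since both sides become the normal ring $R[1/x_1\cdots x_r]$.
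Complete it for the $(x')$-adic topology. The source becomes
$\hat R\otimes_AA'$. As $S/(x')$ is artinian, the target becomes a finite product
of complete local rings, one of which is $\hat R'$. So $\hat R'$ is finite over
$A'$, and \'etale after inverting $t$. Rename $R',x',A'$ as $R,x,A$.

\smallskip
\emph{Step 3: there is no ramification.} Take $n$ as in (L) for $\hat R[1/t]$, and
set $\tilde A=k[[x^{1/n}]]$. Let $\tilde R$ be the integral closure of $R$ in
$K[Z_1,\dots,Z_r]/(Z_j^n-x_j)_j$. By (E), $\tilde R\otimes_R\hat R$ is normal and
finite over $\tilde A$. It agrees with $\hat R\otimes_A\tilde A$ after inverting
the non zero divisor $t$. So it is the \'etale $\tilde A$-algebra provided by (L),
and its rank is the rank of $\hat R$ over $A$.

The action of $n$-th roots of unity on the $Z_j$ shows that $\tilde R$ is graded
by $(\Z/n)^r$. Its part of degree zero is $R$. A non zero homogeneous element of
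another degree is $fZ^\beta$, with $f\in K^*$ and $\beta\notin n\Z^r$. Its $n$-th
power $f^nx^\beta$ lies in $R$. The value of this power is not in $n\Phi$, hence
is not zero, and the power lies in $m$. So $\tilde R$ is local with residue field
$k$, and the same holds for $\tilde R\otimes_R\hat R$. A finite \'etale
$\tilde A$-algebra with this property has rank one. Thus $\hat R$ has rank one
over the normal ring $A$, so $\hat R=A$ and $m=(x)R$.\qed

\medskip
Together with Proposition \ref{chart}, this proves Theorem \ref{main}.

\subsection{The limits of the method}
The argument of subsection \ref{charp} does not extend as it stands to other
valuations. By \cite{Da}, the equality
$[K:K^p]=[\Phi:p\Phi][k_\nu:k_\nu^p]$ behind its first step holds only when $\nu$
is Abhyankar. The program of \cite{T1} for the remaining valuations, including
its extension of $\nu$ to a quotient of $\hat R$ and its infinite dimensional
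implicit function theorem, is not carried out here.

The hypothesis on the $\xi_i$ in Theorem \ref{main} b) also deserves a comment.
The assertion TLU of \cite{T1}, \S 5.2, asks only that their initial forms
generate $\gr R$. For complete rings this suffices, by Proposition \ref{cohen}.
In general it does not. Let $R$ be the local ring at the origin of the nodal
curve $y^2+xy=x^3$, and let $\nu$ be the order along the branch tangent to $y=0$.
Then $\nu(x)=1$, so the initial form of $x$ generates $\gr R$. But every power of
$x$ of non negative value already lies in the singular ring $R$.

\begin{thebibliography}{EGA}
\bibitem[A]{A} S. Abhyankar, \emph{On the valuations centered in a local domain},
Amer. J. Math. 78 (1956), 321--348.
\bibitem[Br]{Br} A. Bridy, \emph{Automatic sequences and curves over finite
fields}, arXiv:1604.08241.
\bibitem[Ch]{Ch} G. Christol, \emph{Ensembles presque p\'eriodiques
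$k$-reconnaissables}, Theoret. Comput. Sci. 9 (1979), 141--145.
\bibitem[CP]{CP} V. Cossart, O. Piltant, \emph{Resolution of singularities of
arithmetical threefolds}, J. Algebra 529 (2019), 268--535.
\bibitem[Cu]{Cu} S. D. Cutkosky, \emph{Local uniformization of Abhyankar
valuations}, arXiv:2003.06374.
\bibitem[Da]{Da} R. Datta, \emph{Frobenius splitting of valuation rings and
$F$-singularities of centers}, arXiv:1707.01649.
\bibitem[DS]{DS} R. Datta, K. E. Smith, \emph{Frobenius and valuation rings},
Algebra Number Theory 10 (2016); correction, ibid. 11 (2017).
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).
\bibitem[El]{El} G. A. Elliott, \emph{On totally ordered groups, and $K_0$},
Lecture Notes in Math. 734, Springer, 1979, 1--49.
\bibitem[H]{H} H. Hironaka, \emph{Resolution of singularities of an algebraic
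variety over a field of characteristic zero}, Ann. of Math. 79 (1964), 109--326.
\bibitem[KK]{KK} H. Knaf, F.-V. Kuhlmann, \emph{Abhyankar places admit local
uniformization in any characteristic}, Ann. Sci. \'Ec. Norm. Sup. 38 (2005),
833--846.
\bibitem[Ku]{Ku} E. Kunz, \emph{On Noetherian rings of characteristic $p$},
Amer. J. Math. 98 (1976), 999--1013.
\bibitem[M]{M} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ.
Press, 1986.
\bibitem[SGA]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[T1]{T1} B. Teissier, \emph{Valuations, deformations, and toric
geometry}, Fields Inst. Commun. 33 (2003); arXiv:math/0303200.
\bibitem[T2]{T2} B. Teissier, \emph{Overweight deformations of affine toric
varieties and local uniformization}, in Valuation theory in interaction, EMS,
2014; arXiv:1401.5204.
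\bibitem[Ti]{Ti} C. Tian, \emph{Resolution of singularities in positive
characteristic: Frobenius--Hasse towers and exceptional-history descent},
arXiv:2608.20066.
\bibitem[Tm]{Tm} M. Temkin, \emph{Inseparable local uniformization}, J. Algebra
373 (2013), 65--119.
\bibitem[Z]{Z} O. Zariski, \emph{Local uniformization on algebraic varieties},
Ann. of Math. 41 (1940), 852--896.
\bibitem[ZS]{ZS} O. Zariski, P. Samuel, \emph{Commutative algebra}, Vol. II,
Van Nostrand, 1960.
\end{thebibliography}
\end{document}
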